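\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\allowdisplaybreaks

\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\brho}{\bar\rho}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title{Sharp time step conditions for the maximum bound principle\\ of integrating factor Runge--Kutta methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ju, Li, Qiao and Yang proved that an integrating factor Runge--Kutta (IFRK) method preserves the maximum bound principle (MBP) of a semilinear parabolic equation if its abscissas are non-decreasing, the nonlinearity satisfies a forward and a backward Euler condition, and the step size $\tau$ obeys an explicit restriction. We remove the backward condition for diffusion matrices with nonnegative off-diagonal entries, and replace the restriction by a necessary and sufficient one. We then remove the ordering of the abscissas. For smooth nonlinearities, every explicit method with abscissas in $(0,1]$ preserves the MBP for $\tau\lesssim\Lambda^{-1}\ln\Lambda$, where $\Lambda$ measures the stiffness, and this order is optimal for every irreducible method whose abscissas cannot be ordered. In particular, we prove the conjecture of those authors that the Shu--Osher scheme preserves the MBP for $\tau\le Ch^2$. For their test problem the true threshold is asymptotic to $h^2\ln(1/h)/(2\eps^2)$. Finally, we find the exact mesh-independent threshold of the classical fourth-order IFRK scheme for Allen--Cahn equations. For the cubic nonlinearity it is $0.9645\ldots$, compared with their bound $1/3$.
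\end{abstract}

\noindent\textbf{Keywords:} maximum bound principle, integrating factor Runge--Kutta method, optimal time step size, decreasing abscissas, Allen--Cahn equations

\section{Introduction}

This paper concerns the time integration of semilinear parabolic equations which, after discretization in space, take the form
\begin{equation}\label{ode}
\frac{\mathrm du}{\mathrm dt}=Lu+f(u),\qquad u(t)\in\R^m .
\end{equation}
The matrix $L$ generates a contraction semigroup in the maximum norm, and the scalar function $f$ acts componentwise. If $f(\rho)\le0\le f(-\rho)$ for some $\rho>0$, then solutions that start in $[-\rho,\rho]^m$ remain there \cite{DJLQ}. This property is the maximum bound principle (MBP). The model case is the Allen--Cahn equation $u_t=\eps^2\Delta u+f(u)$ with a cubic or a logarithmic nonlinearity. In the logarithmic case a scheme that violates the bound may cease to be defined.

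Integrating factor Runge--Kutta (IFRK) methods \cite{Lawson} treat $L$ exactly and $f$ explicitly. Building on the strong stability preserving (SSP) theory of \cite{ShuOsher,IGG}, Ju, Li, Qiao and Yang \cite[Theorem 3.1]{JLQY} showed that such a method preserves the MBP under three requirements. Its abscissas must be non-decreasing. Short Euler steps for $f$, both forward and backward in time, must map $[-\rho,\rho]$ into itself. The step size $\tau$ must satisfy a restriction that is independent of $L$. The backward condition forces $f(\pm\rho)=0$. Their proof can do without it only for SSP methods, whose order is at most four \cite{Kraaijevanger,RuuthSpiteri}. They also saw the third-order Shu--Osher scheme, whose abscissas decrease, violate the bound in a computation. They conjectured that it preserves the MBP when $\tau\le Ch^2$, with $h$ the mesh size \cite[Section 4.2]{JLQY}.

Further MBP-preserving IFRK schemes with non-decreasing abscissas were given in \cite{ZYQS,NanSong}. Much of the later work alters the scheme in order to eliminate the step size restriction. This has been done by cut-off \cite{LYZ}, by rescaling \cite{QWZZ}, and by stabilization, first up to order three \cite{LLJF} and then for every order \cite{QZZ}. For hyperbolic problems, decreasing abscissas can be handled by replacing $L$ with a downwind operator \cite{IGGdown}. For Runge--Kutta methods without integrating factor, MBP criteria appear in \cite{FTY}, and the best use of a backward Euler condition is studied in \cite{HKK}; see \cite{HK} for multistep methods with unequal forward and backward limits. To our knowledge, these works determine neither the exact range of step sizes for the unmodified IFRK method nor the truth of the conjecture.

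We keep the method of \cite{JLQY} as it is and obtain the following results.
\begin{enumerate}
\item For non-decreasing abscissas we give a step size condition that is necessary and sufficient over a natural class of nonlinearities (Theorem~\ref{thmA}). If $L$ has nonnegative off-diagonal entries, it covers every Lipschitz function with $f(\rho)\le0\le f(-\rho)$ and methods of every order. No backward Euler condition is needed.
\item For smooth $f$ the abscissas need not be ordered. The MBP holds when $\tau\e^{\Gamma\tau\Lambda}$ is small, where $\Lambda$ is comparable to $\|L\|_\infty$ and $\Gamma$ is an explicit constant of the method (Theorem~\ref{thmB}). The resulting bound $\tau\lesssim\Lambda^{-1}\ln\Lambda$ has the optimal order for every irreducible method whose abscissas cannot be ordered (Theorem~\ref{thmC}).
\item The conjecture is true. For the two-dimensional test problem of \cite{JLQY}, the threshold of the Shu--Osher scheme is $(1+o(1))h^2\ln(1/h)/(2\eps^2)$ (Theorem~\ref{thmD} and Example~\ref{exSO}).
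\item For the cubic nonlinearity and for every Flory--Huggins nonlinearity, we find the exact mesh-independent threshold of the classical fourth-order scheme (Theorem~\ref{thmE}). It is at least $2.89$ times the bound of \cite{JLQY}.
\end{enumerate}

Section~\ref{sec2} states the assumptions. Section~\ref{sec3} treats the IFRK method in general form, and Section~\ref{sec4} derives the optimal step sizes for Allen--Cahn equations. Section~\ref{sec5} lists what remains open.

\section{Maximum bound principle for semilinear parabolic equations}\label{sec2}

We write $\|\cdot\|$ for the maximum norm and the induced matrix norm, and $t_+=\max\{t,0\}$. Inequalities, absolute values and squares of vectors are componentwise. Throughout, we assume that
\begin{equation}\label{condL}
\|\e^{tL}\|\le1\ \ (t\ge0),\qquad\text{equivalently}\qquad L_{xx}+\sum_{y\ne x}|L_{xy}|\le0\ \ \text{for all }x;
\end{equation}
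see \cite{Soderlind} for the equivalence. We call $L$ \emph{Metzler} if its off-diagonal entries are nonnegative, as they are for the central difference Laplacian. The stiffness is measured by a number $\Lambda>0$ with $2|L_{xx}|\le\Lambda$ for all $x$, so that $\|L\|\le\Lambda$.

The hypotheses on $f$ in \cite[Theorem 3.1]{JLQY} are, for some $\omega^\pm>0$,
\begin{equation}\label{euler}
|\xi+\omega^+f(\xi)|\le\rho,\qquad|\xi-\omega^-f(\xi)|\le\rho\qquad(|\xi|\le\rho).
\end{equation}
We use a larger class. For $\kappa,\mu>0$, let $\F(\kappa,\mu)$ consist of the functions with
\begin{equation}\label{class}
0\le\mp f(\pm\rho)\le\kappa\rho,\qquad
-\kappa\le\frac{f(\xi)-f(\xi')}{\xi-\xi'}\le\mu\quad(\xi'=\pm\rho,\ |\xi|\le\rho,\ \xi\ne\xi').
\end{equation}
Every function that is Lipschitz on $[-\rho,\rho]$ and satisfies $f(\rho)\le0\le f(-\rho)$ lies in such a class. Condition \eqref{euler} says precisely that $f(\pm\rho)=0$ and $f\in\F(1/\omega^+,1/\omega^-)$.

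It is convenient to turn $L$ into the generator of a Markov chain. We use two standard devices: an absorbing state, and the doubling of the index set, known for linear systems from \cite{Gremban}. Let $X=\{0,\pm1,\dots,\pm m\}$, and define $\iota:\R^m\to\R^X$ by $(\iota u)_{\pm x}=\pm u_x$ and $(\iota u)_0=0$. For distinct $x,y\ge1$, put
\[
Q_{\pm x,\pm x}=L_{xx},\quad Q_{\pm x,\pm y}=(L_{xy})_+,\quad Q_{\pm x,\mp y}=(-L_{xy})_+,\quad Q_{\pm x,0}=-L_{xx}-\sum_{y\ne x}|L_{xy}|,
\]
and let the other entries of $Q$ vanish. \emph{If $L$ is Metzler, we discard the negative indices.} In either case $Q\iota=\iota L$, $Q\one=0$, and the off-diagonal entries of $Q$ are nonnegative. For a step size $\tau$, set
\[
E_t=\e^{t\tau Q},\qquad\lambda=\tau\Lambda/2 .
\]
Then $E_t\one=\one$ for all real $t$, and $E_t\ge0$ entrywise for $t\ge0$. The second part of the next lemma is an elementary analogue of Wang's Harnack inequality \cite{Wang}.

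\begin{lemma}\label{harnack}
For $t\ge0$ we have $|E_{-t}|\le\e^{t\tau\Lambda}E_t$ entrywise. For $t\ge0$, $t'>0$ and $0\le v\le2\rho$, we have
\[
(E_tv)^2\le2\rho\,\e^{\lambda(t-t')^2/t'}E_{t'}v .
\]
\end{lemma}

\begin{proof}
The matrix $\Pi=I+2Q/\Lambda$ is stochastic, and $E_t=\e^{-t\lambda}\e^{t\lambda\Pi}$. Hence $|E_{-t}|\le\e^{t\lambda}\e^{t\lambda\Pi}=\e^{2t\lambda}E_t$. With $\pi_n(t)=\e^{-t\lambda}(t\lambda)^n/n!$, the Cauchy--Schwarz inequality gives
\[
(E_tv)^2=\Big(\sum_n\pi_n(t)\Pi^nv\Big)^2\le\sum_n\frac{\pi_n(t)^2}{\pi_n(t')}\ \sum_n\pi_n(t')(\Pi^nv)^2 .
\]
The first sum on the right equals $\e^{\lambda(t-t')^2/t'}$, and $(\Pi^nv)^2\le2\rho\,\Pi^nv$.
\end{proof}

\section{Integrating factor Runge--Kutta method}\label{sec3}

\subsection{The method in general form}

Let $A=(a_{ij})_{0\le i,j\le s}$ be strictly lower triangular, with abscissas $c_i=\sum_ja_{ij}$ and $c_s=1$. The numbers $a_{sj}$, $j<s$, are the weights. The IFRK method is
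\begin{equation}\label{ifrk}
u^{(i)}=\e^{c_i\tau L}u^n+\tau\sum_{j<i}a_{ij}\e^{(c_i-c_j)\tau L}f(u^{(j)}),\quad0\le i\le s,\qquad u^{n+1}=u^{(s)} .
\end{equation}
We say that it \emph{preserves the MBP} if, whenever $\|u^n\|\le\rho$, the stages $u^{(0)},\dots,u^{(s-1)}$ lie in the domain of $f$ and $\|u^{n+1}\|\le\rho$.

The method is \emph{irreducible} if the rows $0,\dots,s-1$ of $A$ are distinct and its columns $0,\dots,s-1$ are nonzero. This can always be arranged by merging equal stages and deleting unused ones. The longest step that the method takes backward in time is
\[
\delta=\max\{(c_j-c_i)_+:\ a_{ij}\ne0\}.
\]
Non-decreasing abscissas give $\delta=0$. Conversely, if $\delta=0$, the stages of an irreducible method can be renumbered so that its abscissas are non-decreasing.

We work with the distance to the upper bound. Put
\[
\sigma=-f(\rho)\ge0,\qquad v^{(i)}=\rho\one-\iota u^{(i)},\qquad g^{(i)}=-\iota f(u^{(i)})-\sigma\one,\qquad v=v^{(0)} .
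\]
Then $0\le v\le2\rho$ when $\|u^n\|\le\rho$, and \eqref{ifrk} gives
\begin{equation}\label{lift}
v^{(i)}=E_{c_i}v+\tau\sigma c_i\one+\tau\sum_{j<i}a_{ij}E_{c_i-c_j}g^{(j)} .
\end{equation}
With $\xi=u^{(j)}_x$, the values of the pair $(v^{(j)},g^{(j)})$ at the indices $x$, $-x$ and $0$ are, respectively,
\begin{equation}\label{pairs}
\big(\rho-\xi,\ f(\rho)-f(\xi)\big),\qquad\big(\rho+\xi,\ f(\rho)+f(\xi)\big),\qquad\big(\rho,\ f(\rho)\big).
\end{equation}
All our hypotheses are invariant under the substitution $u\to-u$, $f\to-f(-\,\cdot)$. It therefore suffices to bound the stages from above, that is, to bound $v^{(i)}$ from below.

\begin{lemma}\label{resum}
Let $k\in\R$ and $R^{(j)}=g^{(j)}+kv^{(j)}$, and let $w_j$ be the $(s,j)$ entry of $(I+\tau kA)^{-1}A$. Then
\begin{equation}\label{res}
v^{(s)}=\Big(1-\tau k\sum_{j<s}w_j\Big)E_1v+\tau\sigma\Big(1-\tau k\sum_{j<s}w_jc_j\Big)\one+\tau\sum_{j<s}w_jE_{1-c_j}R^{(j)} .
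\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{lift} by $E_{1-c_i}$ and insert $g^{(j)}=R^{(j)}-kv^{(j)}$. This gives a linear system with matrix $I+\tau kA$ for the vectors $E_{1-c_i}v^{(i)}$. Solve it using $(I+\tau kA)^{-1}=I-\tau k(I+\tau kA)^{-1}A$.
\end{proof}

\subsection{The exact step size condition for non-decreasing abscissas}

Define polynomials in $z=(z_0,\dots,z_{s-1})$ by
\[
P_i(z)=1+\sum_{j<i}a_{ij}z_jP_j(z),\qquad0\le i\le s .
\]
Let $\tau^*=\tau^*(\kappa,\mu)$ be the largest $\tau$ for which all $P_i$ are nonnegative on the box $[-\tau\kappa,\tau\mu]^s$. Since $P_i(0)=1$ and some weight is positive, $0<\tau^*<\infty$. Positivity of related polynomials on a cube was used for convection problems in \cite{FKL}.

The number $\tau^*$ can be computed by a recursion in the spirit of the splitting algorithm of \cite{HKK}. For arbitrary numbers $\alpha_{ij}$, $j<i$, put
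\begin{equation}\label{SO}
\beta_{ij}=a_{ij}-\sum_{j<l<i}\alpha_{il}a_{lj},\qquad\gamma_i=1-\sum_{j<i}\alpha_{ij}.
\end{equation}
The \emph{extremal choice} of the $\alpha_{ij}$ is defined, for $j=i-1,i-2,\dots,0$ in turn, by
\begin{equation}\label{greedy}
\alpha_{ij}=\tau\max\{\kappa\beta_{ij},-\mu\beta_{ij}\}.
\end{equation}

\begin{lemma}\label{rec}
If some choice of the $\alpha_{ij}$ satisfies $\alpha_{ij}\ge\tau\max\{\kappa\beta_{ij},-\mu\beta_{ij}\}$ and $\gamma_i\ge0$ for all $i,j$, then $\tau\le\tau^*$. Conversely, if $\tau\le\tau^*$, the extremal choice has $\gamma_i\ge0$ for all $i$.
\end{lemma}

\begin{proof}
By \eqref{SO}, $P_i=\gamma_i+\sum_{j<i}(\alpha_{ij}+\beta_{ij}z_j)P_j$. The first claim follows by induction on $i$. For the second, fix $i$, and take $z_j=-\tau\kappa$ if $\beta_{ij}\ge0$ and $z_j=\tau\mu$ otherwise. Then $\gamma_i=P_i(z)\ge0$.
\end{proof}

\begin{theorem}\label{thmA}
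Let $\kappa,\mu>0$.
\begin{enumerate}
\item[(a)] Suppose that $\delta=0$ and $\tau\le\tau^*(\kappa,\mu)$. Let $f\in\F(\kappa,\mu)$, and assume that $L$ is Metzler or that $f(-\rho)=-f(\rho)$. Then $\|u^n\|\le\rho$ implies $\|u^{(i)}\|\le\rho$ for all $i\le s$.
\item[(b)] Suppose that the method is irreducible, and that $\delta>0$ or $\tau>\tau^*(\kappa,\mu)$. Then the MBP fails for some scalar $L\le0$ and some $f\in C^\infty(\R)\cap\F(\kappa,\mu)$ with $f(\pm\rho)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take the extremal choice, so that $\alpha_{ij}\ge0$ and $\gamma_i\ge0$. Since $\delta=0$, induction on $i$ gives $c_i\ge0$. Downward induction on $j$ in \eqref{SO} and \eqref{greedy} shows that $\alpha_{ij}=\beta_{ij}=0$ unless $c_j\le c_i$. Subtracting $\sum_j\alpha_{ij}E_{c_i-c_j}v^{(j)}$ from \eqref{lift}, we obtain
\[
v^{(i)}=\gamma_iE_{c_i}v+\sum_{j<i}E_{c_i-c_j}\big[\alpha_{ij}v^{(j)}+\tau\beta_{ij}g^{(j)}\big]
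+\tau\sigma\Big[\gamma_ic_i+\sum_{j<i}\alpha_{ij}(c_i-c_j)\Big]\one .
\]
The last bracket is nonnegative because the abscissas are ordered; this is what replaces the requirement $f(\rho)=0$. Suppose that $\|u^{(j)}\|\le\rho$ for $j<i$. By \eqref{class} and \eqref{pairs}, $-\kappa v^{(j)}\le g^{(j)}\le\mu v^{(j)}$. Here the identity $f(-\rho)=-f(\rho)$ is needed only at negative indices. Thus $\alpha_{ij}v^{(j)}+\tau\beta_{ij}g^{(j)}\ge0$ by \eqref{greedy}, and $v^{(i)}\ge0$. Symmetry and induction complete the proof.

(b) As in the necessity proofs of SSP theory \cite{Kraaijevanger,Spijker}, we first choose the values of $f$ at the stages and then interpolate. For $L=-\lambda/\tau$ with $\lambda\ge0$, initial value $\xi_0$ and prescribed values $y_p=f(\xi_p)$, the stages are
\[
\xi_l=\e^{-c_l\lambda}\xi_0+\tau\sum_{p<l}a_{lp}\e^{(c_p-c_l)\lambda}y_p .
\]
The open parallelogram $\mathcal D=\{(\xi,y):|\xi+y/\kappa|<\rho,\ |\xi-y/\mu|<\rho\}$ contains $(-\rho,\rho)\times\{0\}$. We first arrange, for some $i\ge1$, that
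\begin{equation}\label{exit}
(\xi_l,y_l)\in\mathcal D\quad(l<i),\qquad|\xi_i|>\rho .
\end{equation}

If $\tau>\tau^*$, there is a point $z$ in the interior of the box at which no $P_l$ vanishes and some $P_l$ is negative. Let $i$ be the first index with $P_i(z)<0$. Take $\lambda=0$, $\xi_0=\rho-\eta$ and $y_l=-\eta z_lP_l(z)/\tau$. Then $\xi_l=\rho-\eta P_l(z)$, and \eqref{exit} holds for small $\eta>0$.

If $\delta>0$, let $i$ be the first row with an entry $a_{ij}\ne0$ such that $c_j>c_i$. Take $\xi_0=0$, a small $y_j>0$, and $y_l=0$ for the other $l<i$. Then $\xi_j=0$, and $|\xi_l|\le\tau|a_{lj}|y_j$ for $l<i$. Since $\xi_i=\tau a_{ij}\e^{(c_j-c_i)\lambda}y_j$, condition \eqref{exit} holds for large $\lambda$.

By irreducibility there is a chain $i=i_0<i_1<\dots<i_k=s$ with $a_{i_{p+1}i_p}\ne0$. Set $y_l=0$ for the indices $l>i$ off the chain. Choose $y_{i_0},y_{i_1},\dots$ in turn so large that $|\xi_{i_p}|>\rho$ for all $p$. A small change of $\xi_0$ ensures that no $|\xi_l|$ equals $\rho$. Now $|\xi_s|>\rho$, and for each $l<s$ either $(\xi_l,y_l)\in\mathcal D$ or $|\xi_l|>\rho$.

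These conditions are open in $(\xi_0,y)$. Moreover, $\xi_0,\dots,\xi_{s-1}$ are distinct linear forms in $(\xi_0,y)$, because the rows of $A$ are distinct. After another small change, their values are therefore distinct. Let $f$ be a sum of narrow smooth bumps with $f(\xi_l)=y_l$. It vanishes at $\pm\rho$, and its graph over $(-\rho,\rho)$ lies in $\mathcal D$. Thus $f\in\F(\kappa,\mu)$, while $|u^n|<\rho$ and $|u^{n+1}|>\rho$.
\end{proof}

\begin{remark}
Under the hypotheses of \cite[Theorem 3.1]{JLQY}, the step size restriction stated there implies the inequalities of Lemma~\ref{rec} with $\kappa=1/\omega^+$ and $\mu=1/\omega^-$. So part (a) contains that theorem, and part (b) shows that $\tau^*$ is the best bound possible under \eqref{euler}.

Part (a) applies to the fifth-order Dormand--Prince method and to the extrapolated Euler methods, which have order $p$ with $1+p(p-1)/2$ stages \cite{HNW}. All of these have $\delta=0$. For Metzler $L$ they therefore preserve the MBP, under a restriction independent of $L$, for every Lipschitz $f$ with $f(\rho)\le0\le f(-\rho)$.
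\end{remark}

\begin{remark}
The alternative assumed in (a) cannot be omitted. Take $a_{10}=1$, weights $(-1,2)$, $\tau L=-\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$, $u^n=(\rho,-\rho)^T$, and a smooth $f$ with $f(\rho)=0<f(-\rho)$. The first component of $u^{n+1}$ is $\rho+\frac\tau2(1-\e^{-2})f(-\rho)+O(\tau^2)$, which exceeds $\rho$ for all small $\tau$.
\end{remark}

\begin{example}\label{exRK4}
The classical fourth-order method (IFRK4) has $a_{10}=a_{21}=\frac12$, $a_{32}=1$ and weights $(\frac16,\frac13,\frac13,\frac16)$. Here
\[
P_1=1+\tfrac12z_0,\quad P_2=1+\tfrac12z_1P_1,\quad P_3=1+z_2P_2,\quad
3P_4=(1+\tfrac12z_1)P_1+P_2+(1+\tfrac12z_3)P_3 .
\]
Hence $\tau^*$ is the positive root of $\tau\kappa(1+\tau\mu/2+\tau^2\mu^2/4)=1$. For $\mu=\kappa$ this gives $\tau^*\kappa\approx0.685$, the optimal downwind coefficient found in \cite{HKK}.
\end{example}

\subsection{MBP preservation for arbitrary abscissas}

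The function in Theorem~\ref{thmA}(b) is unconstrained outside $[-\rho,\rho]$, and $\tau L$ may be large. We now show that decreasing abscissas are harmless for smooth $f$ as long as $\tau\Lambda$ grows at most logarithmically. The stages may leave $[-\rho,\rho]$, but $u^{n+1}$ satisfies the bound exactly.

Fix $J=[-\brho,\brho]$ with $\brho>\rho$. Assume that
\begin{equation}\label{range}
0<c_j\le1\qquad(1\le j\le s).
\end{equation}
Define finite sets by $\mathcal B_i=\{0\}\cup\{(c_j-c_i)_++b:\ a_{ij}\ne0,\ b\in\mathcal B_j\}$. They record the total time travelled backward along the chains of stages that lead to stage $i$. Put
\[
B_i=\max\mathcal B_i,\qquad\Gamma=\max\Big\{\delta,\ \max_{1\le j<s}\frac{2B_j^2}{c_j}\Big\}.
\]
Note that $\Gamma=0$ exactly when $\delta=0$. We shall also use the condition
\begin{equation}\label{tangent}
f(\pm\rho)=0,\qquad\kappa:=-f'(\rho)>0,\qquad|\xi+f(\xi)/\kappa|\le\rho\quad(\xi\in J).
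\end{equation}

\begin{theorem}\label{thmB}
Assume \eqref{range}, and let $\|f\|_{C^2(J)}\le M$ and $f(\rho)\le0\le f(-\rho)$. There is a number $\tau_0>0$, depending only on $A$, $\rho$, $\brho$ and $M$, such that the stages lie in $J$ and the MBP is preserved in each of the following cases:
\begin{enumerate}
\item[(a)] $L$ is Metzler or $f$ is odd, and $\tau\e^{\Gamma\tau\Lambda}\le\tau_0$;
\item[(b)] all weights are positive, \eqref{tangent} holds, and $\tau\e^{\delta\tau\Lambda}\le\tau_0$.
\end{enumerate}
\end{theorem}

For $\delta>0$, any $\eta>0$ and large $\Lambda$, the step size condition in (a) holds for all $\tau\le(1-\eta)\ln\Lambda/(\Gamma\Lambda)$. The same is true in (b) with $\delta$ in place of $\Gamma$.

\begin{proof}
Let $\tau_0\le1$, and let $C$ denote constants that depend only on $A,\rho,\brho,M$. If the earlier stages lie in $J$, then $\|u^{(i)}\|\le\rho+\tau\e^{\delta\tau\Lambda}\|A\|M$. For small $\tau_0$, all stages therefore lie in $J$. We apply Lemma~\ref{resum} with $k=-f'(\rho)$. Note that $|w_j-a_{sj}|\le C\tau$.

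In case (b) we have $\sigma=0$, and $R^{(j)}\ge0$ by \eqref{pairs} and \eqref{tangent}. For small $\tau_0$ every term in \eqref{res} is nonnegative, so $v^{(s)}\ge0$.

In case (a), Taylor's formula and \eqref{pairs} give
\begin{equation}\label{taylor}
|g^{(j)}|\le C|v^{(j)}|,\qquad|R^{(j)}|\le C(v^{(j)})^2 .
\end{equation}
At negative indices this uses the oddness of $f$. At the index $0$ it holds because $v^{(j)}_0=\rho$. We claim that
\begin{equation}\label{envelope}
|v^{(i)}|\le C\sum_{b\in\mathcal B_i}E_{c_i+2b}\,v+C\tau\sigma\one .
\end{equation}
Indeed, \eqref{lift}, \eqref{taylor} and the first part of Lemma~\ref{harnack} yield
\[
|v^{(i)}|\le E_{c_i}v+\tau\sigma\one+C\tau\e^{\delta\tau\Lambda}\sum_{j:\,a_{ij}\ne0}E_{|c_i-c_j|}|v^{(j)}| .
\]
Since $\tau\e^{\delta\tau\Lambda}\le1$ and $|c_i-c_j|+c_j+2b=c_i+2((c_j-c_i)_++b)$, the claim follows by induction.

For $1\le j<s$, we square \eqref{envelope} and apply the second part of Lemma~\ref{harnack} with $t=c_j+2b$ and $t'=c_j$. The exponent is $4\lambda b^2/c_j\le\Gamma\tau\Lambda$, and so
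\[
|R^{(j)}|\le C\e^{\Gamma\tau\Lambda}E_{c_j}v+C\tau\sigma\one .
\]
This also holds for $j=0$, because $v^2\le2\rho v$. Since $E_{1-c_j}\ge0$ and $E_{1-c_j}E_{c_j}=E_1$, formula \eqref{res} now gives
\[
v^{(s)}\ge\big(1-C\tau\e^{\Gamma\tau\Lambda}\big)\big(E_1v+\tau\sigma\one\big),
\]
which is nonnegative for small $\tau_0$.
\end{proof}

\begin{remark}
Assumption \eqref{range} cannot simply be dropped, even under a CFL condition. Take the second-order method with $a_{10}=-1$ and weights $(\frac32,-\frac12)$, and let $f(u)=u-u^3$. Let $L$ be the periodic difference Laplacian on $N$ points, with $\lambda$ fixed, so that $\tau\asymp N^{-2}$. Let $v=\eta e_x$, with $\eta$ small in terms of $\lambda$. Then $R^{(1)}=(v^{(1)})^2(3-v^{(1)})\ge\eta^2e_x$, and \eqref{res} gives $v^{(2)}\le C\eta E_1e_x-\frac12\tau\eta^2E_2e_x$. At distance $n$ from $x$, the Poisson series shows that $E_2e_x\ge2^n\e^{-\lambda}E_1e_x$. So the MBP fails for large $N$.
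\end{remark}

\subsection{Optimality of the logarithmic bound}

\begin{theorem}\label{thmC}
Let the method be irreducible, and assume \eqref{range} and $\delta>0$. Fix $\rho$, $\brho$ and $M>0$. There is a constant $K$ with the following property. For all large $\Lambda$ and $\tau=K\Lambda^{-1}\ln\Lambda$, there are a symmetric Metzler matrix $L\in\R^{2\times2}$ satisfying \eqref{condL} and $2|L_{xx}|\le\Lambda$, a smooth $f$ with $f(\pm\rho)=0$ and $\|f\|_{C^2(\R)}\le M$, and data with $\|u^n\|\le\rho$, for which one of the stages $u^{(1)},\dots,u^{(s-1)}$ leaves $J$.
\end{theorem}

\begin{proof}
Let $i$ be the first row with an entry $a_{ij}\ne0$ such that $\delta'=c_j-c_i>0$. By \eqref{range}, $i<s$. Put $K=2^{s+1}/\delta'$, so that $\tau\to0$ and $\lambda=\frac12K\ln\Lambda\to\infty$. Take
\[
\tau L=\begin{pmatrix}-1&1\\1&-\lambda\end{pmatrix},\qquad u^n=\begin{pmatrix}\rho/2\\0\end{pmatrix},\qquad\phi(t)=(\e^{t\tau L})_{11}.
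\]
For $0\le t\le1$ we have $0\le(\e^{t\tau L})_{21}\le1/\lambda$, and hence $\e^{-t}\le\phi(t)\le\e^{-t}+1/\lambda$. Conjugation by $\operatorname{diag}(1,-1)$ turns $-\tau L$ into $\left(\begin{smallmatrix}1&1\\1&\lambda\end{smallmatrix}\right)$, whose $n$th power has $(1,1)$ entry at least $\lambda^{n-2}$. Thus $\phi(-\delta')\ge\e^{\delta'\lambda}/\lambda^2$.

We use only functions supported in $[\rho/10,9\rho/10]$ and bounded by $M$. For $l<i$, the first component of $u^{(l)}$ is then $\frac12\rho\e^{-c_l}+o(1)$. The second is $o(1)$, so $f$ vanishes there. Consequently the first components are
\[
\xi_l(y)=\frac\rho2\phi(c_l)+\tau\sum_{p<l}a_{lp}\phi(c_l-c_p)y_p\quad(l\le i),\qquad y_p=f(\xi_p).
\]
For $l=0,\dots,i-1$ we construct $f_l$ with $\|f_l\|_{C^2}\le lM/s$ for which $\xi_0,\dots,\xi_l$ have mutual distances at least $\Delta_l$. Here $\Delta_l$ is a small constant times $\tau^{2^l-1}$. We start with $f_0=0$.

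Given $f_l$, let $y^0=(y^0_0,\dots,y^0_l)$ be its values at these points, and consider the cube $\|y-y^0\|\le\eta\Delta_l^2$. For $y$ in the cube, the points $\xi_0(y),\dots,\xi_l(y)$ move by $O(\tau\eta\Delta_l^2)$, so they remain $\Delta_l/2$ apart. Also $|y_p-f_l(\xi_p(y))|\le C\eta\Delta_l^2$. By adding disjoint bumps of radius $\Delta_l/4$ to $f_l$, we obtain a function $f$ with $f(\xi_p(y))=y_p$ for $p\le l$. Its $C^2$ norm exceeds that of $f_l$ by at most $C\eta\le M/s$, if the constant $\eta$ is small. Thus every point of the cube is realized by an admissible function.

Suppose that $l+1<i$ and $p\le l$. If $c_{l+1}\ne c_p$, then $\xi_{l+1}-\xi_p$ is bounded away from zero. If $c_{l+1}=c_p$, this affine function of $y$ has a coefficient of modulus at least $\tau/C$, because the two rows of $A$ differ. For a small constant $\eta'$, the set where $|\xi_{l+1}-\xi_p|<\eta'\tau\Delta_l^2$ therefore fills less than the fraction $1/s$ of the cube. A point outside all these sets yields $f_{l+1}$, with $\Delta_{l+1}=\eta'\tau\Delta_l^2$.

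Finally, let $l+1=i$. The coefficient of $y_j$ in $\xi_i$ is $\tau a_{ij}\phi(-\delta')$. Some point of the cube therefore gives
\[
|\xi_i|\ge C^{-1}\tau^{2^i-1}\e^{\delta'\lambda}\lambda^{-2}\ge C^{-1}\Lambda^{2^s-2^i+1}\lambda^{-2},
\]
which tends to infinity.
\end{proof}

Theorems~\ref{thmB} and~\ref{thmC} give a dichotomy for irreducible methods satisfying \eqref{range}. Consider the largest step size up to which the stages stay in $J$ and the MBP holds, uniformly over the problems in Theorem~\ref{thmB}(a). It is bounded below independently of $\Lambda$ if $\delta=0$. It is of exact order $\Lambda^{-1}\ln\Lambda$ if $\delta>0$.

\section{Optimal step sizes for Allen--Cahn equations}\label{sec4}

We turn to the two nonlinearities considered in \cite{JLQY}:
\begin{align}
f(\xi)&=\xi-\xi^3,\qquad\rho=1;\label{cubic}\\
f(\xi)&=\theta_c\xi-\frac\theta2\ln\frac{1+\xi}{1-\xi}\quad(|\xi|<1),\qquad0<\theta<\theta_c.\label{FH}
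\end{align}
In the Flory--Huggins case \eqref{FH}, $\rho\in(0,1)$ is the positive zero of $f$. In both cases we put
\[
\kappa=-f'(\rho),\qquad\mu=\max_{0\le\xi\le\rho}\frac{f(\xi)}{\rho+\xi},\qquad G(w)=\frac{f(\rho-w)}\kappa .
\]
Let $L_h=\eps^2\Delta_h$, where $\Delta_h$ is the central difference Laplacian on the periodic grid in $(0,1)^d$ with mesh size $h=1/N$. For this matrix we take $\Lambda=4d\eps^2/h^2$. The parameter $\eps$ is fixed.

\begin{lemma}\label{nonlin}
For \eqref{cubic} and \eqref{FH} we have $f\in\F(\kappa,\mu)$ and $\mu\le\kappa/8$. Moreover, \eqref{tangent} holds for some $\brho>\rho$ in the domain of $f$, and there is $\nu\in(0,\brho-\rho]$ such that
\begin{equation}\label{overshoot}
2G(w)\le\tfrac78w+\nu\qquad(0\le w\le2\rho+\nu/2).
\end{equation}
\end{lemma}

\begin{proof}
In both cases $f$ is odd, $f\ge0$ on $[0,\rho]$, and $f'\ge-\kappa$ on $[-\rho,\rho]$. Hence $f\in\F(\kappa,\mu)$.

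For \eqref{cubic} we have $\kappa=2$ and $\mu=\frac14$. The map $\frac32\xi-\frac12\xi^3$ sends $[-2,2]$ to $[-1,1]$, so we take $\brho=2$. We may take $\nu=0.4$, since $f\le0.385$ on $[-1,1]$ and $f\le0.528$ on $[-1.2,-1]$.

For \eqref{FH} we have $f(\xi)=\theta\sum_{k\ge1}\xi(\rho^{2k}-\xi^{2k})/(2k+1)$. Using $\rho^{2k}-\xi^{2k}\le k\rho^{2k-2}(\rho^2-\xi^2)$, we get $f(\xi)\le\kappa\xi(\rho^2-\xi^2)/(2\rho^2)$ on $[0,\rho]$. This gives $\mu\le\kappa/8$.

Next let $H(\xi)=\xi^2/(1-\xi^2)$, so that $-f'=\theta H-(\theta_c-\theta)$. From $f(\rho)=0$ we obtain $0<\theta_c-\theta=\frac\theta\rho\int_0^\rho H\le\frac13\theta H(\rho)$. Therefore
\begin{equation}\label{slopes}
-\frac{f'(\xi)}\kappa\le\frac{H(\xi)}{H(\rho)}\quad(0\le\xi\le\rho),\qquad
1\le-\frac{f'(\xi)}\kappa\le\frac32\frac{H(\xi)}{H(\rho)}\quad(\rho\le\xi<1).
\end{equation}
Put $\ell=\rho(1-\rho^2)$, $\brho=\rho+0.3\ell$ and $\nu=0.27\ell$. Then $\brho\le1.3\rho$ and $1-\brho^2\ge0.4(1-\rho^2)$. By \eqref{slopes},
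\begin{equation}\label{outside}
\xi-\rho\le-f(\xi)/\kappa\le6.4(\xi-\rho)\le2\rho\qquad(\rho\le\xi\le\brho).
\end{equation}
Together with the monotonicity of $\xi+f(\xi)/\kappa$ on $[-\rho,\rho]$ and oddness, this proves \eqref{tangent}.

It remains to check \eqref{overshoot}. For $0\le w\le\rho$ we substitute $y=H(\xi)/H(\rho)$. Since $\mathrm d\xi=\xi(1-\xi^2)\,\mathrm dy/(2y)$ and $\xi(1-\xi^2)=\xi^3/H(\xi)\le\ell/y$, we find
\[
2G(w)-\tfrac78w\le\int_0^\rho\Big(\frac{2H(\xi)}{H(\rho)}-\frac78\Big)_+\mathrm d\xi
\le\frac\ell2\int_{7/16}^1\frac{2y-7/8}{y^2}\,\mathrm dy=\Big(\ln\frac{16}7-\frac9{16}\Big)\ell<\nu .
\]
For $\rho\le w\le2\rho$ we have $G(w)\le0$. For $2\rho\le w\le2\rho+\nu/2$, \eqref{outside} gives $2G(w)\le6.4\nu\le\frac74\rho\le\frac78w$.
\end{proof}

\subsection{Schemes with decreasing abscissas}

For $L=L_h$ and the function \eqref{FH}, let $\tau_h$ be the supremum of all $t$ such that \eqref{ifrk} preserves the MBP for every $\tau\le t$.

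\begin{theorem}\label{thmD}
Assume \eqref{range} and $\delta>0$. Let $i$ be the first row in which the maximum defining $\delta$ is attained, and suppose that $a:=\sum_{j:\,c_j=c_i+\delta}a_{ij}\ne0$. (This is automatic if $A\ge0$ or if $c_0,\dots,c_{s-1}$ are distinct.) Then, as $h\to0$,
\[
(1-o(1))\frac{\ln\Lambda}{\Gamma\Lambda}\le\tau_h\le(1+o(1))\frac{\ln\Lambda}{\delta\Lambda}.
\]
If all weights are positive, or if $\Gamma=\delta$, then
\[
\tau_h=(1+o(1))\frac{h^2}{2d\delta\eps^2}\ln\frac1h .
\]
\end{theorem}

\begin{proof}
The lower bounds follow from Theorem~\ref{thmB} and Lemma~\ref{nonlin}. For the upper bound, let $\delta'$ be the largest number less than $\delta$ among $0$ and the differences $c_p-c_l$ with $a_{lp}\ne0$. Fix any $\eta>0$ with $(1+\eta)\delta'<\delta$, and take $\tau=(1+\eta)\ln\Lambda/(\delta\Lambda)$. Then $\tau\e^{\delta'\tau\Lambda}=O(\Lambda^{-\zeta})$ for some $\zeta>0$. By induction, $u^{(l)}=\e^{c_l\tau L}u^n+O(\Lambda^{-\zeta})$ for $l<i$, so these stages stay in a compact subinterval of $(-1,1)$. It follows that
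\begin{equation}\label{blow}
u^{(i)}=\tau\e^{-\delta\tau L}\big[a\,f(\e^{(c_i+\delta)\tau L}u^n)+O(\Lambda^{-\zeta})\big]+O(1),
\end{equation}
with the errors measured in the maximum norm.

Index the grid by $x\in(\mathbb Z/N\mathbb Z)^d$. For $\vartheta\in2\pi\mathbb Z/N$, the mode $\e^{\mathrm i\vartheta(x_1+\dots+x_d)}$ has eigenvalue $-\Lambda\sin^2(\vartheta/2)$. Choose an odd integer $k=\sqrt{\ln\Lambda}+O(1)$, choose $\vartheta$ with $|\vartheta-\pi/k|\le\pi/N$, and let
\[
u^n_x=\rho\cos\big(\vartheta(x_1+\dots+x_d)\big).
\]
Then $k\vartheta\to\pi$ and $\tau\Lambda\vartheta^2=O(1)$. Hence $\e^{(c_i+\delta)\tau L}u^n$ is the same cosine with an amplitude $\rho'$ that is bounded away from zero.

Now $-f(\xi)=\theta\sum_{l\text{ odd}}\xi^l/l-\theta_c\xi$, and all discrete Fourier coefficients of a power of the cosine are nonnegative. The linear term does not contribute at the frequency $k\vartheta$. So the coefficient of $f(\e^{(c_i+\delta)\tau L}u^n)$ at this frequency has modulus at least $\theta(\rho'/2)^k/k=\Lambda^{-o(1)}$. This dominates the error inside the bracket in \eqref{blow}. The operator $\tau\e^{-\delta\tau L}$ multiplies the coefficient by
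\[
\tau\e^{\delta\tau\Lambda\sin^2(k\vartheta/2)}=\Lambda^{\eta-o(1)}.
\]
Thus $\|u^{(i)}\|\to\infty$. Since $i<s$, the scheme is not defined for small $h$.
\end{proof}

\begin{example}[The Shu--Osher scheme]\label{exSO}
Here $a_{10}=1$, $a_{20}=a_{21}=\frac14$, the weights are $(\frac16,\frac16,\frac23)$, and $\delta=\frac12$. For the two-dimensional Flory--Huggins problem of \cite{JLQY}, Theorem~\ref{thmD} gives
\[
\tau_h=(1+o(1))\frac{h^2}{2\eps^2}\ln\frac1h .
\]
The sufficient condition can be made explicit. For \eqref{cubic} or \eqref{FH} and any $L$ satisfying \eqref{condL}, the MBP is preserved if
\begin{equation}\label{SOcond}
\tau\kappa\le1\qquad\text{and}\qquad\tau\e^{\tau\Lambda/2}\max_{|\xi|\le\rho}|f(\xi)|\le4(\brho-\rho).
\end{equation}
Indeed, the first inequality gives $\|u^{(1)}\|\le\rho$. The second then shows that
\[
u^{(2)}=\e^{\tau L/2}\big(u^n+\tfrac\tau4f(u^n)\big)+\tfrac\tau4\e^{-\tau L/2}f(u^{(1)})
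\]
lies in $J$. With $k=\kappa$ and $r=\tau\kappa$, Lemma~\ref{resum} has $(w_0,w_1,w_2)=\big(\frac{(1-r)^2}6,\frac{1-r}6,\frac23\big)$ and $1-r\sum w_j=1-r+\frac{r^2}2-\frac{r^3}6$. All terms of \eqref{res} are therefore nonnegative.

Condition \eqref{SOcond} holds on every mesh when $\tau\le Ch^2$ with a suitable $C$, which proves the conjecture of \cite{JLQY}. On fine meshes any constant $C$ will do.
\end{example}

\subsection{The classical fourth-order scheme}

The bound in Example~\ref{exRK4} is optimal for a whole class of functions. For a particular function it can be exceeded. Write $r=\tau\kappa$ and
\[
T(r)=1-r+\frac{r^2}2-\frac{r^3}4,\qquad\Phi(\tau)=(2-r)\Big(3-r+\frac{r^2}2\Big)+\tau\mu\,T(r).
\]
Both $T$ and the first term of $\Phi$ decrease strictly with $r$, and $T(2)=-1$. So $\Phi$ is positive where $T\ge0$, decreases strictly where $T<0$, and is negative at $r=2$. It has a unique positive zero $\tau_4$, and $\tau_4\kappa<2$.

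\begin{theorem}\label{thmE}
Let $f$ be given by \eqref{cubic} or \eqref{FH}. If $\tau\le\tau_4$, the IFRK4 scheme preserves the MBP for every $L$ satisfying \eqref{condL}. If $\tau>\tau_4$, it violates the MBP for $L=L_h$ and all sufficiently small $h$.
\end{theorem}

\begin{proof}
Since $f$ is odd, \eqref{pairs} gives $g^{(j)}=-\kappa G(v^{(j)})$. With $\bar v=E_{1/2}v\ge0$, the stages are
\[
v^{(1)}=E_{1/2}\big(v-\tfrac r2G(v)\big),\qquad v^{(2)}=\bar v-\tfrac r2G(v^{(1)}),\qquad v^{(3)}=E_{1/2}\big(\bar v-rG(v^{(2)})\big).
\]
In Lemma~\ref{resum} with $k=\kappa$, we find
\begin{equation}\label{w4}
6w_0=T(r),\qquad6w_1=2-r+\tfrac12r^2,\qquad6w_2=2-r,\qquad6w_3=1 .
\end{equation}
Moreover, $1-r\sum w_j=p_4:=\sum_{l=0}^4(-r)^l/l!>0$, and direct expansion gives
\begin{equation}\label{Phi}
p_4+\tau(\kappa+\mu)w_0=\Phi(\tau)/6 .
\end{equation}

\emph{Sufficiency.} Let $\tau\le\tau_4$, so that $r<2$. We first show that the stages lie in $J$. For $0\le w\le2\rho$, Lemma~\ref{nonlin} gives $-w/8\le G(w)\le w$. Hence $0\le v^{(1)}\le\frac98\bar v$, and $\|u^{(1)}\|\le\rho$. Using \eqref{overshoot}, we get
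\[
v^{(2)}\ge\tfrac89v^{(1)}-\tfrac12\big(\tfrac78v^{(1)}+\nu\big)\ge-\tfrac12\nu,\qquad
v^{(2)}\le\bar v+\tfrac18v^{(1)}\le\tfrac87\bar v .
\]
By symmetry, $\|u^{(2)}\|\le\rho+\nu/2$. At indices where $v^{(2)}\ge0$, \eqref{overshoot} now gives $rG(v^{(2)})\le\frac78v^{(2)}+\nu\le\bar v+\nu$. At the other indices $G(v^{(2)})<0$. Thus $v^{(3)}\ge-\nu$, and $\|u^{(3)}\|\le\rho+\nu\le\brho$.

By \eqref{tangent}, all $R^{(j)}$ are nonnegative, and $R^{(0)}\le(\kappa+\mu)v$ because $f\in\F(\kappa,\mu)$. The numbers $w_1,w_2,w_3$ in \eqref{w4} are positive. Therefore \eqref{res} and \eqref{Phi} give
\[
v^{(4)}\ge\min\{p_4,\Phi(\tau)/6\}\,E_1v\ge0 .
\]

\emph{Necessity.} Fix $\tau>\tau_4$ and take $L=L_h$. Since $L_h\one=0$, we may work on the grid alone, where $E_t$ is doubly stochastic for $t\ge0$. Let $\xi_*$ attain the maximum that defines $\mu$. Take $u^n=-\xi_*$ at one grid point $x$, and $u^n=\rho$ elsewhere. Then $v=(\rho+\xi_*)e_x$ and $R^{(0)}=(\kappa+\mu)v$.

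The discrete Fourier expansion and the inequality $|\sin\pi nh|\ge2|n|h$ for $|n|\le N/2$ give
\[
\|E_{1/2}e_x\|\le h^d\Big(\sum_{n\in\mathbb Z}\e^{-8\eps^2\tau n^2}\Big)^d\longrightarrow0\qquad(h\to0).
\]
By the stage formulas, $v^{(1)},v^{(2)},v^{(3)}$ are bounded in $\ell^1$ and tend to zero in the maximum norm. Since $R^{(j)}=O((v^{(j)})^2)$, the vectors $R^{(1)},R^{(2)},R^{(3)}$ tend to zero in $\ell^1$. Summing \eqref{res} over the grid and using \eqref{Phi}, we obtain
\[
\sum_yv^{(4)}_y\longrightarrow\tfrac16(\rho+\xi_*)\Phi(\tau)<0 .
\]
Hence some component of $u^{n+1}$ exceeds $\rho$ for small $h$.
\end{proof}

\begin{example}
For the cubic nonlinearity, $\tau_4$ is the positive root of
\[
2\tau^4+14\tau^3-30\tau^2+39\tau-24=0,
\]
namely $\tau_4=0.9645\ldots$, whereas \cite{JLQY} requires $\tau\le1/3$. For \eqref{FH}, the inequality $\mu\le\kappa/8$ gives $1.929<\tau_4\kappa<2$ for all parameters, whereas the bound of \cite{JLQY} is at most $2/(3\kappa)$. For the values $\theta=0.8$ and $\theta_c=1.6$ used there, $\kappa\approx8.02$ and $\mu\approx0.261$. The admissible step size increases from about $0.083$ to the optimal value $\tau_4\approx0.247$.
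\end{example}

\section{Concluding remarks}\label{sec5}

We have identified the role of each hypothesis in the MBP theorem of \cite{JLQY}. The backward Euler condition is unnecessary for Metzler matrices, and the best step size bound is $\tau^*$. Ordering the abscissas is what makes the bound independent of the stiffness. Without it, the bound for smooth nonlinearities has exact order $\Lambda^{-1}\ln\Lambda$. For Allen--Cahn equations we found the asymptotic threshold of the Shu--Osher scheme in the logarithmic case, and the exact mesh-independent threshold of IFRK4 in both cases.

Some constants remain undetermined. In Theorem~\ref{thmD}, when some weight is not positive and $\Gamma>\delta$, we know only that the leading constant lies between $1/\Gamma$ and $1/\delta$. For the cubic nonlinearity on a uniform grid, we have proved that $\tau\lesssim h^2\ln(1/h)$ suffices for decreasing abscissas, but not that it is necessary. We have also not treated vector- or matrix-valued bounds, for which the reduction to a Markov chain would have to be adapted to the invariant set.

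\begin{thebibliography}{99}

\bibitem{DJLQ} Q. Du, L. Ju, X. Li, and Z. Qiao, \emph{Maximum bound principles for a class of semilinear parabolic equations and exponential time-differencing schemes}, SIAM Rev., 63 (2021), 317--359.

\bibitem{FKL} I. Fekete, D. I. Ketcheson, and L. L\'oczi, \emph{Positivity for convective semi-discretizations}, J. Sci. Comput., 74 (2018), 244--266.

\bibitem{FTY} Z. Fu, T. Tang, and J. Yang, \emph{Energy plus maximum bound preserving Runge--Kutta methods for the Allen--Cahn equation}, J. Sci. Comput., 92 (2022), 97.

\bibitem{Gremban} K. D. Gremban, \emph{Combinatorial Preconditioners for Sparse, Symmetric, Diagonally Dominant Linear Systems}, Ph.D. thesis, Carnegie Mellon University, 1996.

\bibitem{HK} Y. Hadjimichael and D. I. Ketcheson, \emph{Strong-stability-preserving additive linear multistep methods}, Math. Comp., 87 (2018), 2295--2320.

\bibitem{HNW} E. Hairer, S. P. N{\o}rsett, and G. Wanner, \emph{Solving Ordinary Differential Equations I}, 2nd ed., Springer, Berlin, 1993.

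\bibitem{HKK} I. Higueras, D. I. Ketcheson, and T. A. Kocsis, \emph{Optimal monotonicity-preserving perturbations of a given Runge--Kutta method}, J. Sci. Comput., 76 (2018), 1337--1369.

\bibitem{IGG} L. Isherwood, Z. J. Grant, and S. Gottlieb, \emph{Strong stability preserving integrating factor Runge--Kutta methods}, SIAM J. Numer. Anal., 56 (2018), 3276--3307.

\bibitem{IGGdown} L. Isherwood, Z. J. Grant, and S. Gottlieb, \emph{Downwinding for preserving strong stability in explicit integrating factor Runge--Kutta methods}, arXiv:1810.04800.

\bibitem{JLQY} L. Ju, X. Li, Z. Qiao, and J. Yang, \emph{Maximum bound principle preserving integrating factor Runge--Kutta methods for semilinear parabolic equations}, J. Comput. Phys., 439 (2021), 110405; arXiv:2010.12165.

\bibitem{Kraaijevanger} J. F. B. M. Kraaijevanger, \emph{Contractivity of Runge--Kutta methods}, BIT, 31 (1991), 482--528.

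\bibitem{Lawson} J. D. Lawson, \emph{Generalized Runge--Kutta processes for stable systems with large Lipschitz constants}, SIAM J. Numer. Anal., 4 (1967), 372--380.

\bibitem{LYZ} B. Li, J. Yang, and Z. Zhou, \emph{Arbitrarily high-order exponential cut-off methods for preserving maximum principle of parabolic equations}, SIAM J. Sci. Comput., 42 (2020), A3957--A3968.

\bibitem{LLJF} J. Li, X. Li, L. Ju, and X. Feng, \emph{Stabilized integrating factor Runge--Kutta method and unconditional preservation of maximum bound principle}, SIAM J. Sci. Comput., 43 (2021), A1780--A1802.

\bibitem{NanSong} C. Nan and H. Song, \emph{The high-order maximum-principle-preserving integrating factor Runge--Kutta methods for nonlocal Allen--Cahn equation}, J. Comput. Phys., 456 (2022), 111028.

\bibitem{QWZZ} C. Quan, X. Wang, P. Zheng, and Z. Zhou, \emph{Maximum bound principle and original energy dissipation of arbitrarily high-order rescaled exponential time differencing Runge--Kutta schemes for Allen--Cahn equations}, arXiv:2404.19188.

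\bibitem{QZZ} C. Quan, P. Zheng, and Z. Zhou, \emph{Maximum bound preservation of exponential integrators for Allen--Cahn equations}, arXiv:2504.09874.

\bibitem{RuuthSpiteri} S. J. Ruuth and R. J. Spiteri, \emph{Two barriers on strong-stability-preserving time discretization methods}, J. Sci. Comput., 17 (2002), 211--220.

\bibitem{ShuOsher} C.-W. Shu and S. Osher, \emph{Efficient implementation of essentially non-oscillatory shock-capturing schemes}, J. Comput. Phys., 77 (1988), 439--471.

\bibitem{Soderlind} G. S\"oderlind, \emph{The logarithmic norm. History and modern theory}, BIT, 46 (2006), 631--652.

\bibitem{Spijker} M. N. Spijker, \emph{Stepsize conditions for general monotonicity in numerical initial value problems}, SIAM J. Numer. Anal., 45 (2007), 1226--1245.

\bibitem{Wang} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on noncompact Riemannian manifolds}, Probab. Theory Related Fields, 109 (1997), 417--424.

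\bibitem{ZYQS} H. Zhang, J. Yan, X. Qian, and S. Song, \emph{Numerical analysis and applications of explicit high order maximum principle preserving integrating factor Runge--Kutta schemes for Allen--Cahn equation}, Appl. Numer. Math., 161 (2021), 372--390.

\end{thebibliography}

\end{document}
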